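\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{First}{Theorem \ref{T:Main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\theoremstyle{remark}
\newtheorem{Qu}[Thm]{Question}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Growth bounds asymptotic dimension]
{A short proof that polynomial growth bounds asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Papasoglu \cite{P} proved that a graph of growth $o(r^{k+1})$ has asymptotic dimension at most $k$. We give a one-page proof of this theorem, with no induction on dimension. Among the partitions into sets of diameter at most $D$ we minimize $\sum_x\lambda^{m(x)}$, where $m(x)$ is the number of parts near $x$. Comparing a minimizer with the partitions obtained from it by inserting one ball gives $m\leq k+1$.
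\end{abstract}
\maketitle

\section{Introduction}

Gromov's asymptotic dimension \cite{Gr} measures how much a cover of a metric space by bounded sets has to overlap at large scales. Call a cover \textit{$D$-bounded} if its members have diameter at most $D$, and define its \textit{$r$-multiplicity} as the largest number of members that meet one closed ball $B_x(r)$. Then $\asdim X\leq k$ means that for each $r>0$ the space $X$ has, for some $D$, a $D$-bounded cover of $r$-multiplicity at most $k+1$.

Bonamy et al.\ \cite{BBEGLPS} deduced from an embedding theorem of Krauthgamer and Lee \cite{KL} that polynomial growth forces the asymptotic dimension of a graph to be finite. The sharp bound is due to Papasoglu \cite{P}: growth $o(r^{k+1})$ implies $\asdim\leq k$. He passes to a minimal separating subset, shows that this subset grows more slowly, and proceeds by induction on $k$.

Bernshteyn and Yu \cite{BY} found a second approach, based on random ball carving and the Lov\'asz Local Lemma, which Yu and Zhu \cite{YZ} extended to metric measure spaces. A simpler, deterministic carving is used by Greb\'ik, Marks, Rozho\v{n} and Shinko \cite{GMRS} and by Austad and B\"onicke \cite{AB}. There one removes balls with small boundary one after another, estimates the density of the boundaries left behind, and repeats the construction on these boundaries, for $k+1$ rounds in all. These four papers assume growth $O(r^b)$ with $b<k+1$, which excludes, for example, growth $r^{k+1}/\log r$. The difference is pointed out in \cite{AB}, where each round costs a logarithmic factor.

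We give a direct proof under the original hypothesis. Graphs carry the path metric with edges of unit length.

\begin{Def}
The \textit{growth function} $\gamma(r)$ of a connected graph $G=(V,E)$ is the supremum over $v\in V$ of the number of vertices in $B_v(r)$.
\end{Def}

\begin{First}[Papasoglu]
Let $k\geq 0$ be an integer and let $G$ be a connected graph with $\gamma(r)/r^{k+1}\to 0$ as $r\to\infty$. Then $\asdim G\leq k$.
\end{First}

The proof consists of one minimization, one inequality that telescopes, and a routine use of compactness. The minimizer is itself the desired cover. So there are no separating sets, rounds of carving or random choices, and no growth estimates for auxiliary subsets. We quote only Tychonoff's theorem and the binomial series.

Several ingredients are borrowed. Testing a minimizer against a modification inside a ball is the idea of Papasoglu \cite{P2,P}; see also Nabutovsky \cite{N}. Weighing a ball against the shell around it is the region growing argument, as in Awerbuch and Peleg \cite{AP}. Controlling a maximum by a sum of exponentials is a standard device in combinatorics. The random partitions of \cite{MPVX} are also related: in them the number of parts that meet a ball has a geometric tail. The step we have not found in earlier work is to minimize an exponential of the multiplicity itself, which treats all $k+1$ levels of the induction at once.

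Section 2 contains the whole proof. In section 3 we read off known bounds for manifolds and for the Assouad-Nagata dimension.

\section{Graphs of polynomial growth.}

\begin{Def}
Fix $r>0$. For a partition $\cP$ of a metric space $X$ and $x\in X$, let $m_\cP(x)$ be the number of parts of $\cP$ that meet $B_x(r)$.
\end{Def}

\begin{Lem}\label{partition}
Let $X$ be a metric space in which every ball of radius $s\geq0$ has at most $\gamma(s)<\infty$ points. Let $k\geq 0$ be an integer, $r>0$, $\lambda>1$ and $q=1-1/\lambda$. If
$$S:=\sum_{t=0}^\infty q^t\gamma(2rt)<\lambda^{k+2},$$
then $X$ has a $D$-bounded partition of $r$-multiplicity at most $k+1$, where $D$ depends only on $\gamma,k,r,\lambda$.
\end{Lem}

\begin{proof}
The terms of the series tend to $0$, so there is an integer $T\geq1$ with
\begin{equation}\label{tail}
S+q^T\gamma(2rT)\lambda^{\gamma(r)}<\lambda^{k+2}.
\end{equation}
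Put $D=4rT$. Given a finite set $F\subset X$, choose a $D$-bounded partition $\cP$ of $X$ that minimizes
$$\sum_{x\in F}\lambda^{m_\cP(x)}.$$
This is possible because the partition into singletons is $D$-bounded and, as $m_\cP\leq\gamma(r)$, the sum takes finitely many values. We show that $m_\cP(v)\leq k+1$ for each $v\in F$. Set
$$W_t=\sum_{x\in F\cap B_v(2rt)}\lambda^{m_\cP(x)}.$$

For an integer $0\leq t<T$, form a partition $\cQ$ by removing the points of $A=B_v(2rt+r)$ from the parts of $\cP$ and making $A$ a new part. Then $\cQ$ is $D$-bounded, and:
\begin{itemize}
\item if $d(v,x)\leq 2rt$, then $B_x(r)\subset A$, so $m_\cQ(x)=1$;
\item if $d(v,x)>2r(t+1)$, then $B_x(r)$ misses $A$, so $m_\cQ(x)=m_\cP(x)$;
\item for the remaining $x$ we have $m_\cQ(x)\leq m_\cP(x)+1$.
\end{itemize}
The terms of the sum outside $B_v(2r(t+1))$ have not changed, so the minimality of $\cP$ gives
$$W_{t+1}\leq\lambda\,\gamma(2rt)+\lambda\,(W_{t+1}-W_t),$$
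that is,
\begin{equation}\label{step}
W_t-qW_{t+1}\leq\gamma(2rt).
\end{equation}
Multiply \eqref{step} by $q^t$ and sum over $0\leq t<T$ to get $W_0\leq S+q^TW_T$. Here $W_0=\lambda^{m_\cP(v)}$ and $W_T\leq\gamma(2rT)\lambda^{\gamma(r)}$. By \eqref{tail} we have $\lambda^{m_\cP(v)}<\lambda^{k+2}$, so $m_\cP(v)\leq k+1$.

Finally we pass from $F$ to $X$. Regarded as equivalence relations, the $D$-bounded partitions form a closed subset of the compact space $\{0,1\}^{X\times X}$. Each condition $m_\cP(x)\leq k+1$ involves finitely many coordinates, so it is closed. We have shown that any finitely many of these conditions can be met together. Hence one $D$-bounded partition meets them all.
\end{proof}

\begin{Thm}\label{T:Main}
Let $k\geq 0$ be an integer and let $G$ be a connected graph with $\gamma(r)/r^{k+1}\to 0$ as $r\to\infty$. Then $\asdim G\leq k$.
\end{Thm}

\begin{proof}
The function $\gamma$ is nondecreasing, so the hypothesis makes it finite everywhere. Fix $r>0$. For all but finitely many integers $t\geq 0$ we have $\gamma(2rt)\leq\frac12\binom{t+k+1}{k+1}$. Let $C$ be the sum of $\gamma(2rt)$ over the exceptional $t$. For every $\lambda>1$, with $q=1-1/\lambda$,
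$$\sum_{t=0}^\infty q^t\gamma(2rt)\leq C+\frac12\sum_{t=0}^\infty\binom{t+k+1}{k+1}q^t=C+\frac12\lambda^{k+2}.$$
This is less than $\lambda^{k+2}$ when $\lambda$ is large. So Lemma \ref{partition} applies to the vertex set $V$ for every $r$, and $\asdim V\leq k$.

If the edges are counted as part of the space, put each point of an edge in the part of a nearest vertex. Diameters grow by at most $1$, and the new $r$-multiplicity is at most the old $(r+1)$-multiplicity.
\end{proof}

\begin{Ex}
For the grid $\mathbb Z^{k+1}$ and fixed $r$, the series $S$ has order exactly $\lambda^{k+2}$ as $\lambda\to\infty$. This graph has asymptotic dimension $k+1$, so $o(r^{k+1})$ cannot be weakened to $O(r^{k+1})$ in the theorem.
\end{Ex}

\section{Assouad-Nagata dimension and metric spaces.}

The edges played no role in the construction, and $\lambda$ was chosen in terms of $\gamma,k,r$ alone. Thus section 2 proves the following statement. A set is \textit{$\epsilon$-separated} if its distinct points are at distance at least $\epsilon$.

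\begin{Lem}\label{metric}
Let $\gamma:[0,\infty)\to[1,\infty)$ satisfy $\gamma(s)=o(s^{k+1})$, and let $r>0$. There is $D=D(\gamma,k,r)$ with the following property. Suppose that every point of a metric space $X$ is within distance $1$ of a point of $N\subset X$, and that $|N\cap B_x(s)|\leq\gamma(s)$ for all $x\in N$ and $s\geq0$. Then $X$ has a $D$-bounded partition of $r$-multiplicity at most $k+1$.
\end{Lem}

\begin{proof}
By section 2, $N$ has a $D'$-bounded partition of $(r+2)$-multiplicity at most $k+1$, where $D'$ depends only on $\gamma,k,r$. Pull it back by a map $\pi:X\to N$ that moves points by at most $1$. The result is $(D'+2)$-bounded. Its $r$-multiplicity is at most $k+1$ because $\pi$ sends $B_x(r)$ into $B_{\pi(x)}(r+2)$.
\end{proof}

The next corollary is proved in \cite{P} for manifolds of bounded geometry. It is observed in \cite{YZ} that a lower volume bound suffices.

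\begin{Cor}
Let $M$ be a connected Riemannian manifold such that $c=\inf_x\vol B_x(a)>0$ for some $a>0$ and $\sup_x\vol B_x(s)=o(s^{k+1})$. Then $\asdim M\leq k$.
\end{Cor}

\begin{proof}
After rescaling we may assume $a=1/3$. Let $N$ be a maximal $1$-separated set. The $a$-balls about its points are disjoint, so $|N\cap B_x(s)|\leq\vol B_x(s+a)/c$, and Lemma \ref{metric} applies for every $r$.
\end{proof}

A space has \textit{Assouad-Nagata dimension} at most $k$ if there is a $D$ such that, for all $r>0$, it has a $Dr$-bounded cover of $r$-multiplicity at most $k+1$. Its \textit{Assouad dimension} is less than $k+1$ if there are $C$ and $b<k+1$ such that, for all $\epsilon,s>0$, an $\epsilon$-separated set has at most $C(1+s)^b$ points in any ball of radius $s\epsilon$.

\begin{Cor}[Le Donne and Rajala \cite{DR}]
A metric space of Assouad dimension less than $k+1$ has Assouad-Nagata dimension at most $k$.
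\end{Cor}

\begin{proof}
Given $r>0$, divide the metric by $r$ and let $N$ be a maximal $1$-separated set. Apply Lemma \ref{metric} at scale $1$ with $\gamma(s)=C(1+s)^b$. The constant $D$ does not depend on $r$. In the original metric the partition is $Dr$-bounded and has $r$-multiplicity at most $k+1$.
\end{proof}

\section{Discussion and questions}

The earlier methods give information beyond Theorem \ref{T:Main} that we have not pursued. Ball carving produces Borel covers \cite{BY,GMRS} and, for ample groupoids, open covers \cite{AB}. Papasoglu's induction needs the growth bound at only one large radius for each $r$, so it would allow a lower limit in place of the limit in the theorem. Our sum uses the bound on a whole range of radii.

A hypothesis at a single radius also appears in Guth's theorem \cite{Gu}, which bounds the Uryson width of a manifold whose unit balls have small volume. That theorem was reproved with minimal separating sets in \cite{P2}.

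\begin{Qu}
Can the single radius statements, and Guth's theorem in particular, be proved by minimizing one function of the multiplicity, with no induction on dimension?
\end{Qu}

\end{document}
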